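\documentclass{article}

\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{times}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\Khat}{\widehat{\boldsymbol{K}}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\done}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\begin{document}

\title{The Hanf number for Extendibility via finite relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in ZFC, of the theorem of Baldwin and Shelah that some complete sentence of $L_{\omega_1,\omega}$ has maximal models cofinally in the first measurable cardinal. Our sentence describes the generic model for a class of finite relational structures defined by one inequality. It has a maximal model of cardinality exactly $2^\lambda$ for every infinite $\lambda$ below the first measurable.
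\end{abstract}

In this paper we reprove the main theorem of Baldwin and Shelah \cite{BS1}: there is a complete sentence of $L_{\omega_1,\omega}$ that has arbitrarily large models and has maximal\footnote{A model of a sentence is {\em maximal} if it is not a proper substructure of another model of that sentence. A sentence is {\em complete} if it has a model and all its models are $L_{\omega_1,\omega}$-equivalent. Vocabularies are countable throughout.} models in arbitrarily large cardinals below the first measurable, or in arbitrarily large cardinals if there is no measurable. The proof in \cite{BS1} uses hypotheses beyond ZFC, which its authors removed in \cite{BS2}. We also work in ZFC, but with a different sentence.

Section~\ref{background} compares the argument with the earlier ones. Section~\ref{class} defines the sentence and Section~\ref{hanf} proves the theorem. Apart from the back-and-forth method and two textbook facts on ultrafilters, stated where they are used, the proof is self-contained. Section~\ref{spectrum} records a by-product that is not needed for the theorem.

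\section{Maximal models in infinitary logic}\label{background}

An ultrapower argument shows that a sentence of $L_{\omega_1,\omega}$ has no maximal model at or above a measurable cardinal. For {\em incomplete} sentences it is easy to see that this bound is sharp; an example which Baldwin and Shelah learned from Magidor is described in \cite[Section 3]{BS1}. There, a new point would induce a countably complete non-principal ultrafilter. But that example realizes $2^{\aleph_0}$ types, while a model of a {\em complete} sentence realizes only countably many. The problem is to keep the obstruction and lose the types.

Baldwin and Shelah solve it with Boolean algebras carrying named $\omega$-sequences. In \cite{BS1} they develop a notion of free extension, prove an amalgamation theorem over finitely generated structures, and carry out a construction of length $\lambda=\lambda^{<\lambda}$ guided by a diamond on a non-reflecting stationary set. The proof in \cite{BS2}, the only earlier ZFC proof known to us, relies on the same sentence. It builds an approximate example and then corrects it to a model of the sentence. Both arguments first produce a model in which one sort cannot grow, and then extend it to a maximal model.

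We start from a family $\Fscr$ of functions from a set $X$ to $\omega$ which witnesses that no non-principal ultrafilter on $X$ is countably complete. Recording all the relations among these functions would give too many types. So for a finite set $G$ of them we record, roughly, just the number
$$\min_{x}\ \max_{g\in G}\ g(x).$$
With one number for each finite set there are only countably many finite configurations. A diagonal argument shows that these numbers still exclude a new point. And since they impose only lower bounds, the witnesses needed for completeness can be fitted in by making other values large. Thus the maximal model is written down directly in $\omega$ steps, without Boolean algebras, free extensions or an amalgamation theorem.

Several ingredients come from elsewhere. The framework of rich models is Fra\"{\i}ss\'e's, in the notation of \cite{BKL,BS1}. Colorings of finite sets are used to study a Hanf number in \cite{KLH}. The two-variable form of our inequality is familiar from work on products of sequential fans (e.g.\ \cite{LL}). Lemma~\ref{exists} is in substance the set theoretic result of \cite[Section 2]{BS2}, of which we give a direct proof. It is related to older work on the non-compactness of powers of $\omega$ \cite{Myc,Gor}. The diagonal step in Lemma~\ref{diag} adapts the classical proof that ${}^\omega\omega$ is not a countable union of pointwise bounded sets.

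\section{The Complete Sentence}\label{class}

\subsection{Distances and radii}

\begin{definition}\label{defK}
A {\em weighted set} is a set $M$ with two functions into $\omega$: a {\em distance} $d(x,y)=d(y,x)$, defined for distinct $x,y\in M$, and a {\em radius} $r(s)$, defined for non-empty finite $s\subseteq M$. Let $\Khat$ be the class of weighted sets such that
\begin{equation}\tag{$*$}
r(s)\ \le\ \max_{y\in s} d(x,y)\qquad\text{whenever } x\in M\setminus s.
\end{equation}
Let $\bK_0$ be the class of finite members of $\Khat$, including the empty one.
\end{definition}

No triangle inequality is assumed. Condition $(*)$ says that a ball which covers $s$, and has its center outside $s$, has radius at least $r(s)$.

We view a weighted set as a structure for the vocabulary with binary relations $D_k$ and $n$-ary relations $R_{n,k}$, for $k<\omega$ and $1\le n<\omega$. These hold only of tuples without repetition; $D_k(x,y)$ means $d(x,y)=k$, and $R_{n,k}(y_1,\dots,y_n)$ means $r(\{y_1,\dots,y_n\})=k$. A substructure is then any subset with the restrictions of $d$ and $r$. The class $\Khat$ is defined by a sentence of $L_{\omega_1,\omega}$: countable disjunctions say that $d$ and $r$ are total, and the remaining requirements are countably many universal first order sentences.

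\subsection{Rich models}

\begin{definition}\label{defrich}
A model $M\in\Khat$ is {\em rich} if for every finite, possibly empty, substructure $A$ of $M$, each $B\in\bK_0$ which extends $A$ by one point embeds into $M$ over $A$.
\end{definition}

\begin{lemma}\label{complete}
The rich models are the models of a sentence $\phi$ of $L_{\omega_1,\omega}$. If $M$ and $N$ are rich then $M\equiv_{\infty,\omega}N$, and if also $M\subseteq N$ then $M\prec_{\infty,\omega}N$.
\end{lemma}

Proof. If $\bar a$ lists a member of $\bK_0$, let $\delta_{\bar a}(\bar x)$ be the conjunction of the finitely many atomic formulas true of $\bar a$. In a weighted set this formula says that $\bar a\mapsto\bar x$ is an embedding. Let $\phi$ be the conjunction of the sentence defining $\Khat$ with the countably many sentences
$$\forall\bar x\,\bigl(\delta_{\bar a}(\bar x)\rightarrow\exists y\,\delta_{\bar a b}(\bar x,y)\bigr),$$
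where $\bar a b$ lists a member of $\bK_0$ without repetition.

For rich $M$ and $N$, the isomorphisms between finite substructures of $M$ and of $N$ form a back-and-forth system, by Definition~\ref{defrich}. Every map in such a system preserves all formulas of $L_{\infty,\omega}$. Apply this to the empty map and, when $M\subseteq N$, to the identity on each finite subset of $M$. \done{complete}

So $\phi$ is complete as soon as it has a model. Claim~\ref{isrich} will provide one.

\section{Hanf number for Extendibility}\label{hanf}
\setcounter{theorem}{0}

Here is the main result, for the sentence $\phi$ of Lemma~\ref{complete}.

\begin{theorem}[ZFC]\label{main}
The sentence $\phi$ is complete and has models in all infinite cardinalities. Among its models, substructure coincides with $\prec_{\infty,\omega}$. Moreover:
\begin{enumerate}
\item If $\lambda$ is infinite and no cardinal $\le\lambda$ is measurable, then $\phi$ has a maximal model of cardinality $2^\lambda$.
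\item If $\mu$ is measurable, then $\phi$ has no maximal model of cardinality $\ge\mu$.
\end{enumerate}
\end{theorem}

A measurable cardinal is a strong limit. So the cardinalities of the maximal models of $\phi$ form a cofinal subset of the first measurable if there is one, and a proper class otherwise.

Part 2 is the standard half and holds for every sentence of $L_{\omega_1,\omega}$. Let $U$ be a countably complete non-principal ultrafilter on $\mu$. By {\L}o\'s's theorem for countably complete ultrafilters, the diagonal embedding of $M$ into $M^\mu/U$ preserves all formulas of $L_{\omega_1,\omega}$. When $|M|\ge\mu$, its range omits the class of any injection of $\mu$ into $M$.

For part 1 we prove two lemmas on families of functions and then build a rich model around such a family.

\subsection{Some preliminaries on families of functions}

\begin{definition}\label{adequate}
Let $X$ be infinite. A family $\Fscr$ of at most $|X|$ functions from $X$ to $\omega$ is {\em adequate} if
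\begin{enumerate}[(a)]
\item $e\circ f\in\Fscr$ whenever $f\in\Fscr$ and $e\colon\omega\to\omega$;
\item for each non-principal ultrafilter $U$ on $X$, some $f\in\Fscr$ has no fiber $f^{-1}(n)$ in $U$.
\end{enumerate}
\end{definition}

The hypothesis on $\lambda$ enters only in the next lemma, through the following fact: the least cardinal carrying a countably complete non-principal ultrafilter is measurable \cite[Chapter 10]{Jech}.

\begin{lemma}\label{exists}
If $\lambda$ is infinite and no cardinal $\le\lambda$ is measurable, there is an adequate family on $X={}^\lambda 2$.
\end{lemma}

Proof. For distinct $p,x\in X$ let $\Delta(p,x)$ be the least $i<\lambda$ with $p(i)\ne x(i)$, and put $\Delta(p,p)=0$. Let $\Fscr$ consist of the functions $x\mapsto e(\Delta(p,x))$, for $p\in X$ and $e\colon\lambda\to\omega$. Then $|\Fscr|\le 2^\lambda$ and (a) holds.

Given a non-principal ultrafilter $U$ on $X$, define $p\in X$ so that $\{x: x(i)=p(i)\}\in U$ for each $i<\lambda$. Let $V$ be the ultrafilter on $\lambda$ which is the image of $U$ under $x\mapsto\Delta(p,x)$. It is non-principal, since for each $i$
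$$\{x:\Delta(p,x)=i\}\ \subseteq\ \{p\}\cup\{x:x(i)\ne p(i)\}\ \notin\ U.$$
So $V$ is not countably complete, and some $e\colon\lambda\to\omega$ has no fiber in $V$. Then $x\mapsto e(\Delta(p,x))$ has no fiber in $U$. \done{exists}

In the application of the next lemma, $h$ will list the distances from a supposed new point.

\begin{lemma}\label{diag}
Let $\Fscr$ be adequate on $X$ and let $h\colon\Fscr\to\omega$ be arbitrary. There is a finite $u\subseteq X$ such that, for every sufficiently large $n<\omega$, some finite $G\subseteq\Fscr$ satisfies:
\begin{enumerate}
\item $h(g)\le n$ for all $g\in G$;
\item for each $x\in X\setminus u$ there is $g\in G$ with $g(x)>n$.
\end{enumerate}
\end{lemma}

Proof. We first show that for each $f\in\Fscr$ there is a number $m=m_f$ such that
\begin{equation}\tag{$\dagger$}
\text{for every $n$, some $g\in\Fscr$ with $h(g)=m$ exceeds $n$ everywhere on $\{x:f(x)\ge m\}$.}
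\end{equation}
If not, choose for each $m$ a value $n_m$ of $n$ at which $(\dagger)$ fails. The function
$$g(x)=1+\max\{n_m: m\le f(x)\}$$
is in $\Fscr$ by (a). For every $m$ it exceeds $n_m$ everywhere on $\{x:f(x)\ge m\}$. Taking $m=h(g)$ contradicts the choice of $n_m$.

By (b), no non-principal ultrafilter contains all the sets $\{x:f(x)<m_f\}$ for $f\in\Fscr$. Hence finitely many of these sets, say those given by $f_1,\dots,f_k$, have finite intersection $u$. For $n\ge\max_i m_{f_i}$, let $g_i$ be given by $(\dagger)$ for $f_i$ and $n$, and put $G=\{g_1,\dots,g_k\}$. Then $h(g_i)=m_{f_i}\le n$. If $x\notin u$, then $f_i(x)\ge m_{f_i}$ for some $i$, and so $g_i(x)>n$. \done{diag}

\subsection{Constructing maximal models in ZFC}

We describe a weighted set $M$, check that it is rich, and then check that it is maximal when the family used to build it is adequate.

\begin{construction}\label{build}
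Let $X$ be infinite and let $\Fscr$ be any non-empty family of at most $|X|$ functions from $X$ to $\omega$. The universe of $M$ will be $X$. Partition $X$ into {\em levels} $L_0,L_1,\dots$, each of cardinality $|X|$. The points of $L_0$ will represent the members of $\Fscr$ and the other points will witness richness.

To each $z\in X$ we attach a function $f_z\colon X\to\omega$ and a structure $B_z\in\bK_0$, the {\em cell} of $z$. The cell consists of $z$ and finitely many points of lower level. We call a finite set $s\subseteq X$
\begin{itemize}
\item {\em prescribed} if $z\in s\subseteq B_z$ for some $z$; this $z$, the {\em top} of $s$, is then the only point of highest level in $s$;
\item {\em closed} if $B_z\subseteq s$ for all $z\in s$.
\end{itemize}
At stage $n$ we have a weighted set $M_n$ on $\bigcup_{i<n}L_i$. We first choose $B_z$ and $f_z$ for $z\in L_n$.

\medskip
\noindent{\em Case 1:} $n=0$. Let $B_z=\{z\}$, with radius $0$. Let $\langle f_z:z\in L_0\rangle$ list $\Fscr$, with repetitions allowed.

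\medskip
\noindent{\em Case 2:} $n>0$. Consider the pairs $(A,B)$ where $A$ is a finite substructure of $M_n$ and $B\in\bK_0$ extends $A$ by one point. Up to isomorphism over $A$ there are at most $|X|$ of them, and there is at least one since $A$ may be empty. List them by $L_n$, with repetitions allowed. Let $B_z$ be the extension listed at $z$, with its new point renamed $z$. Let $f_z$ be the constant function whose value is the largest radius occurring in $B_z$.

\medskip
In either case, we extend $M_n$ to $M_{n+1}$ by applying the following rules to the finite subsets of $\bigcup_{i\le n}L_i$ that meet $L_n$.
\begin{enumerate}[(i)]
\item A prescribed set with top $z$ receives the radius it has in $B_z$. A prescribed pair also receives the distance it has there.
\item If the pair $\{x,y\}$ is not prescribed, that is, if $x\notin B_y$ and $y\notin B_x$, then
$$d(x,y)=\max\{f_a(b): a,b\in B_x\cup B_y\}.$$
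\item If $s$ is closed and not prescribed, then
$$r(s)=\min_{x\in X\setminus s}\ \max_{z\in s}\ f_z(x).$$
\item If $s$ is neither closed nor prescribed, then $r(s)=0$.
\end{enumerate}
These rules mention only cells and functions that have already been chosen, although the minimum in (iii) runs over points of all levels. Let $M=\bigcup_n M_n$. By (i), each cell is a substructure of $M$.
\end{construction}

\begin{claim}\label{isrich}
$M$ belongs to $\Khat$ and is rich.
\end{claim}

Proof. We verify $(*)$ for $s$ and $x\notin s$. By (iv) we may assume that $s$ is prescribed or closed. Since the cells are in $\bK_0$, we may also assume that $s\cup\{x\}$ is contained in no cell.

If $s$ is prescribed, let $z$ be its top. Otherwise choose $z\in s$ with $f_z(x)$ largest. By the choice of $B_z$ and $f_z$ in the first case, and by (iii) in the second,
$$r(s)\le f_z(x).$$
So it suffices to find $y\in s$ such that $\{x,y\}$ is not prescribed and $z\in B_x\cup B_y$, for then (ii) gives $f_z(x)\le d(x,y)$.

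Suppose first that $z\notin B_x$. We also have $x\notin B_z$: if $s$ is prescribed, because $s\subseteq B_z$ and $s\cup\{x\}$ lies in no cell; if $s$ is closed, because $B_z\subseteq s$. So $y=z$ works.

Now suppose that $z\in B_x$. As $s\cup\{x\}\not\subseteq B_x$, there is $y\in s\setminus B_x$. We have $x\notin B_y$: if $s$ is prescribed, because $\mathrm{level}(y)\le\mathrm{level}(z)<\mathrm{level}(x)$; if $s$ is closed, because $B_y\subseteq s$. So this $y$ works, and $M\in\Khat$.

Finally, a finite $A\subseteq M$ lies in $M_n$ for some $n>0$. Each of its one-point extensions in $\bK_0$ is then isomorphic over $A$ to a cell $B_z$ with $z\in L_n$. Thus $M$ is rich. \done{isrich}

\begin{claim}\label{ismax}
If $\Fscr$ is adequate, $M$ has no proper extension in $\Khat$.
\end{claim}

Proof. Suppose $M\subseteq N\in\Khat$ and $c\in N\setminus M$. For each $g\in\Fscr$ fix $z_g\in L_0$ with $f_{z_g}=g$, and put $h(g)=d(c,z_g)$. Let $u$ be the finite set which Lemma~\ref{diag} gives for $h$.

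By induction on its level, each point of $X$ lies in a finite closed set, and a finite union of closed sets is closed. So there is a non-empty finite closed $t\supseteq u$. Pick $v\in L_0\setminus t$. Choose $n$ large enough for Lemma~\ref{diag} and such that $d(c,y)\le n$ for all $y\in t\cup\{v\}$. Take $G$ from that lemma and set
$$s=t\cup\{v\}\cup\{z_g:g\in G\}.$$
For $z\in t$ we have $B_z\subseteq t$, and for $z\in s\setminus t$ we have $B_z=\{z\}$. So $B_z$ is a proper subset of $s$ for every $z\in s$. That is, $s$ is closed and not prescribed, and $r(s)$ is given by (iii).

Every $x\in X\setminus s$ lies outside $u$, so $f_{z_g}(x)=g(x)>n$ for some $g\in G$. Hence $r(s)>n$. But $d(c,y)\le n$ for all $y\in s$, by the choice of $n$ and Lemma~\ref{diag}.1. Thus $(*)$ fails in $N$ for $s$ and $c$, a contradiction. \done{ismax}

Proof of Theorem~\ref{main}. Apply Construction~\ref{build} to any infinite $X$, with $\Fscr$ containing only the zero function. By Claim~\ref{isrich}, $\phi$ has a model of cardinality $|X|$. Lemma~\ref{complete} now shows that $\phi$ is complete and that substructure coincides with $\prec_{\infty,\omega}$ on its models. For part 1, apply the construction to the family of Lemma~\ref{exists}. The resulting model of $\phi$ has cardinality $2^\lambda$ and is maximal by Claim~\ref{ismax}. Part 2 was proved after the statement. \done{main}

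\section{The Spectrum of maximal models}\label{spectrum}
\setcounter{theorem}{0}

From the continuum on, $\phi$ has a maximal model in every cardinal in which any sentence has one. Malitz and Reinhardt \cite{MR} found a complete theory with the analogous property for the logic with the quantifier `there exist uncountably many'. The one additional step here is a Skolem hull argument like that in \cite[Section 2]{BS2}.

\begin{corollary}\label{spec}
For $\kappa\ge 2^{\aleph_0}$ the following are equivalent.
\begin{enumerate}
\item There is an adequate family on a set of cardinality $\kappa$.
\item $\phi$ has a maximal model of cardinality $\kappa$.
\item Some sentence of $L_{\omega_1,\omega}$ has a maximal model of cardinality $\kappa$.
\end{enumerate}
\end{corollary}

Proof. Claims~\ref{isrich} and \ref{ismax} show that 1) implies 2), and 2) trivially implies 3). Let $M$ be a maximal model of $\psi$ of cardinality $\kappa$, where $\psi$ is written using $\neg$, $\exists$ and countable disjunction. Expand $M$ by Skolem functions for the subformulas of $\psi$. Let $H$ be the set of functions $x\mapsto\sigma(x,\bar a)$, where $\sigma$ is a term and $\bar a$ is from $M$.

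For each subformula $\bigvee_n\theta_n(\bar v)$ of $\psi$ and each tuple $\bar g$ from $H$ of the same length as $\bar v$, take the function sending $x$ to the least $n$ with $M\models\theta_n(\bar g(x))$, or to $0$ if there is none. Close this collection under Definition~\ref{adequate}(a) to get $\Fscr$. Then $|\Fscr|\le\kappa\cdot 2^{\aleph_0}=\kappa$.

If $\Fscr$ is not adequate, some non-principal ultrafilter $U$ on $M$ contains a fiber of each member of $\Fscr$. The usual induction then proves {\L}o\'s's theorem for subformulas of $\psi$ in the substructure $H/U$ of the ultrapower: the Skolem functions handle $\exists$, and the fiber in $U$ selects a disjunct at each disjunction. So $H/U\models\psi$. As $H$ contains the constant functions and the identity, $H/U$ properly extends the diagonal copy of $M$. This contradicts maximality. \done{spec}

\begin{thebibliography}{99}

\bibitem{BKL} J.~T. Baldwin, M.~Koerwien and M.~C. Laskowski, Disjoint amalgamation in locally finite AEC, {\em J. Symbolic Logic} 82 (2017), 98--119.

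\bibitem{BS1} J.~T. Baldwin and S.~Shelah, Hanf numbers for extendibility and related phenomena, {\em Arch. Math. Logic} 61 (2022), 437--464; arXiv:2111.01704.

\bibitem{BS2} J.~T. Baldwin and S.~Shelah, Maximal models up to the first measurable in ZFC, {\em J. Math. Logic} 24, no.~1; arXiv:2111.01709.

\bibitem{Gor} I.~Gorelic, The $G_\delta$-topology and incompactness of $\omega^\alpha$, {\em Comment. Math. Univ. Carolin.} 37 (1996), 613--616.

\bibitem{Jech} T.~Jech, {\em Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KLH} A.~Kolesnikov and C.~Lambie-Hanson, The Hanf number for amalgamation of coloring classes, {\em J. Symbolic Logic} 81 (2016), 570--583; arXiv:1409.2508.

\bibitem{LL} T.~LaBerge and A.~Landver, Tightness in products of fans and pseudo-fans, {\em Topology Appl.} 65 (1995), 237--255.

\bibitem{MR} J.~I. Malitz and W.~N. Reinhardt, A complete countable $L^Q_{\omega_1}$ theory with maximal models of many cardinalities, {\em Pacific J. Math.} 43 (1972), 691--700.

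\bibitem{Myc} J.~Mycielski, $\alpha$-incompactness of $N^\alpha$, {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 12 (1964), 437--438.

\end{thebibliography}

\end{document}
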